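# Large Cayley graphs of diameter two: a short elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C(d,2)$ be the largest order of a Cayley graph of degree $d$ and diameter two. Abas proved that $C(d,2)>0.684\,d^2$ for every $d\ge 360756$. We give a one-page proof of a stronger bound. It uses three families of generators and three cases, and it needs neither a computer nor any result on the distribution of primes. A separate short argument shows that $C(d,2)/d^2\to1$.

## 1. Known and new results

Let $G$ be a finite group and let $X=X^{-1}\subseteq G\setminus\{1\}$. The Cayley graph $\mathrm{Cay}(G,X)$ joins $g$ to $gx$ for all $g\in G$ and $x\in X$. It is simple, undirected and of degree $|X|$. The Moore bound gives $C(d,2)\le d^2+1$.

For a sparse infinite set of degrees, Šiagiová and Širáň [8] constructed Cayley graphs of diameter two and order $d^2-O(d^{3/2})$. McKay, Miller and Širáň [6] constructed vertex-transitive graphs of diameter two and order $\frac89(d+\frac12)^2$ for suitable $d$, but their graphs are not Cayley graphs. For Cayley graphs of all large degrees, Abas [1, 3] and Erskine [4] obtained the leading constant $\frac12$. The best bound I know of that holds for all large degrees is the following.

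> **Theorem (Abas [2]).** $C(d,2)>0.684\,d^2$ for every integer $d\ge360756$.

The original proof is the only one I know. It uses nine families of generators and a table of more than a hundred products and determinants. To reach every degree, it also uses the Ramaré–Rumely estimates for primes in arithmetic progressions and a computer check of prime gaps up to $4.2\cdot10^6$.

Section 2 proves the following from first principles.

**Theorem 1.** *For every integer $d\ge1000$,*
$$C(d,2)>\frac{289}{392}\,(d-849)^2 .$$
*In particular, $C(d,2)>0.684\,d^2$ for every $d\ge24000$.*

This contains Abas's theorem with a smaller threshold, and the leading constant is $289/392=0.737\ldots$. Section 3, which is not needed for Abas's theorem, determines the true asymptotic constant.

**Theorem 2.** *$C(d,2)=(1-o(1))\,d^2$ as $d\to\infty$ through all integers.*

**Credit for ideas.** The proofs rely on no cited result, but they borrow several ideas.

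- Using a parabola together with half of a line comes from the McKay–Miller–Širáň graphs [6], in Šiagiová's description [7].
- Attaching lines of $\mathbb Z_n^2$ to the generators of a fixed group, so that the diameter condition reduces to $2\times2$ determinants, is the method of [2].
- The padding lemma below is standard; see [5, Section 2].
- Section 3 builds on the construction in [8].

The new step in Section 2 is to make $\mathbb Z_n^2$ a central factor and to attach the line of slope $t$ to the point $(t,t^2)$ of the parabola. All the determinants then have the form $t'-t$. A sign condition selects an inverse-closed half of the complementary subgroup. Since the determinants are small integers, $n$ need not be prime.

## 2. Proof of Theorem 1

**Padding lemma.** *Let $S=S^{-1}$ be a subset of a finite group $G$ with $SS=G$. Suppose that some involution $j$ lies outside $S$. Then $C(d,2)\ge|G|$ whenever $|S|\le d\le|G|-2$.*

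*Proof.* Start with $S\setminus\{1\}$. Add unused sets $\{g,g^{-1}\}$ with $g\ne1,j$, one at a time, until the size is $d-1$ or $d$. If it is $d-1$, add $j$. The resulting Cayley graph has degree $d$ and diameter at most two. It is not complete, because $d\le|G|-2$. ∎

### The group and the generators

Let $n$ be a positive integer divisible by none of $2,3,5,7,11,13$. Let $G$ consist of the symbols $(x,y;u,v)_\varepsilon$ with $x,y\in\mathbb Z_{17}$, $u,v\in\mathbb Z_n$ and $\varepsilon=\pm1$, multiplied by the rule
$$(x,y;u,v)_\varepsilon\,(x',y';u',v')_{\varepsilon'}=(x+\varepsilon x',\ y+\varepsilon y';\ u+u',\ v+v')_{\varepsilon\varepsilon'} .$$
Thus $G=(\mathbb Z_{17}^2\rtimes\{\pm1\})\times\mathbb Z_n^2$, and $|G|=578n^2$.

For $w\in\mathbb Z_n$ and integers $t,r,s$ with $0\le t\le16$, $|r|\le8$ and $|s|\le\frac{n-1}2$, put
$$a(t,w)=(t,t^2;\,w,tw)_-,\qquad b(r,s)=(0,r;\,0,s)_+,\qquad c_\pm(w)=(0,\pm4;\,w,0)_+ .$$
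Let $S$ consist of all the $a(t,w)$, those $b(r,s)$ with $rs\ge0$, and all the $c_\pm(w)$. Then
$$|S|\le17n+2\cdot9\cdot\tfrac{n+1}2+2n=28n+9 .$$
We have $S=S^{-1}$, since
$$a(t,w)^{-1}=a(t,-w),\qquad b(r,s)^{-1}=b(-r,-s),\qquad c_\pm(w)^{-1}=c_\mp(-w).$$
The involution $(0,1;0,0)_-$ is not in $S$.

### Every element is a product of two elements of $S$

Let $g=(x,y;u,v)_\varepsilon$, and regard $x$ as an integer in $\{0,\dots,16\}$.

**Case 1: $\varepsilon=-1$.** Choose $r$ and $s$ in the ranges above with $r\equiv y-x^2\pmod{17}$ and $s\equiv v-xu\pmod n$. Then
$$g=b(r,s)\,a(x,u)=a(x,u)\,b(-r,s),$$
and at least one of $b(r,s)$ and $b(-r,s)$ lies in $S$.

**Case 2: $\varepsilon=+1$ and $x\ne0$.** We have
$$a(t,w)\,a(t',w')=(t-t',\ t^2-t'^2;\ w+w',\ tw+t'w')_+ .$$
Choose $t,t'\in\{0,\dots,16\}$ with $t-t'=x$ and $t+t'=y/x$ in the field $\mathbb Z_{17}$. The first two coordinates are then $x$ and $y$. Since $0<|t'-t|\le16$, the integer $t'-t$ is a unit modulo $n$. It is the determinant of the system
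$$w+w'=u,\qquad tw+t'w'=v,$$
so this system has a solution in $\mathbb Z_n$.

**Case 3: $\varepsilon=+1$ and $x=0$.** Choose $s\equiv v\pmod n$ with $|s|\le\frac{n-1}2$. Then
$$c_\pm(u)\,b(r,s)=(0,\ r\pm4;\ u,v)_+ .$$
If $s\ge0$, we may use $r=0,\dots,8$, and $r\pm4$ takes all the values $-4,\dots,12$. If $s<0$, we may use $r=-8,\dots,0$, and $r\pm4$ takes all the values $-12,\dots,4$. In both cases every residue $y$ modulo $17$ occurs.

Hence $SS=G$.

### Choosing $n$

Let $d\ge1000$. The interval $\left(\frac{d-849}{28},\frac{d-9}{28}\right]$ has length $30$, so it contains five consecutive terms of the progression $1,7,13,19,\dots$. None of them is divisible by $2$ or $3$. Each of the four primes $5,7,11,13$ divides at most one of them. So one of the five is an admissible value of $n$.

For this $n$ we have $|S|\le28n+9\le d$ and
$$|G|=578n^2>\frac{289}{392}(d-849)^2>d+2 .$$
The padding lemma gives the first assertion of Theorem 1. If $d\ge24000$, then $d-849>0.964\,d$, and therefore
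$$C(d,2)>0.737\cdot0.964^2\,d^2>0.684\,d^2 .$$
This proves Theorem 1, and with it Abas's theorem. ∎

## 3. Proof of Theorem 2

We again attach lines to the generators of a fixed group. This time the fixed group is the affine group in characteristic two used in [8].

### A ring

Fix a power of two $r\ge4$, and put $m=r^2-1$. Let $F$ be the field with $r^2$ elements, and let $\gamma$ generate $F^*$. Let $\zeta$ be a primitive complex $m$-th root of unity. The additive group of $\mathbb Z[\zeta]$ is free of rank $e=\varphi(m)$. For an integer $n>1$ with $n\equiv1\pmod m$, put
$$R=\mathbb Z[\zeta]/n\mathbb Z[\zeta],\qquad N=|R|=n^e .$$
Define a homomorphism $\psi:F^*\to R^\times$ by $\psi(\gamma^i)=\zeta^i$. The product $\prod_{i=1}^{m-1}(1-\zeta^i)=m$ is a unit of $R$. Hence
$$\psi(z)-1\ \text{ is a unit of } R \text{ for every } z\in F^*\setminus\{1\}.\tag{1}$$

### The group and the generators

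Let $G=(F\times R^2)\rtimes F^*$ consist of the symbols $(x,u,v)_z$ with $x\in F$, $u,v\in R$ and $z\in F^*$, multiplied by the rule
$$(x,u,v)_z\,(x',u',v')_{z'}=\bigl(x+z^2x',\ u+u',\ v+\psi(z)^2v'\bigr)_{zz'} .$$
Then $|G|=r^2(r^2-1)N^2$.

Let $A$ be the set of elements $a(t,w)=(t,\,w,\,\psi(t)w)_t$ with $t\in F^*$ and $w\in R$. Writing $z=tt'$, we have
$$a(t,w)\,a(t',w')=\bigl(t(1+z),\ w+w',\ \psi(t)(w+\psi(z)w')\bigr)_z .\tag{2}$$
Since $F$ has characteristic two, (2) gives $a(t,w)^{-1}=a(t^{-1},-w)$. Thus $A=A^{-1}$.

Write $F=E_1\oplus E_2$, where $E_1$ and $E_2$ are additive subgroups of order $r$ and $1\in E_1$. Define four sets, each of size $rN$:
$$
\begin{aligned}
P_1&=\{(x,u,0)_1: x\in E_1,\ u\in R\},& Q_1&=\{(0,0,v)_{\gamma^{i}}:0\le i<r,\ v\in R\},\\
P_2&=\{(x,0,v)_1: x\in E_2,\ v\in R\},& Q_2&=\{(0,u,0)_{\gamma^{rj}}:0\le j<r,\ u\in R\}.
\end{aligned}
$$
Both $P_1$ and $P_2$ are subgroups, so
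$$S=A\cup P_1\cup P_2\cup Q_1\cup Q_1^{-1}\cup Q_2\cup Q_2^{-1}$$
satisfies $S=S^{-1}$ and $|S|\le(r^2+6r)N$. Every element of $S$ with subscript $1$ has its first coordinate in $E_1\cup E_2$. So for any $x\notin E_1\cup E_2$, the involution $(x,0,0)_1$ lies outside $S$.

### Every element is a product of two elements of $S$

Let $g=(x,u,v)_z$.

- If $z=1$, then $g\in P_1P_2$.
- If $x=0$, then $g\in Q_1Q_2$, because $z=\gamma^{i+rj}$ for some $0\le i,j<r$.
- Otherwise, take $t=x/(1+z)$ and $t'=z/t$ in (2). It remains to solve $w+w'=u$ and $w+\psi(z)w'=\psi(t)^{-1}v$. The determinant $\psi(z)-1$ is a unit by (1), so $g\in AA$.

Hence $SS=G$.

### Choosing $n$

Keep $r$ fixed, so that $m$ and $e$ are also fixed. For large $d$, take the largest $n\equiv1\pmod m$ with $(r^2+6r)n^e\le d$. Then
$$(r^2+6r)\,n^e\le d<(r^2+6r)(n+m)^e ,$$
so $N\sim d/(r^2+6r)$ as $d\to\infty$. In particular, $|S|\le d\le|G|-2$ for all large $d$. The padding lemma gives
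$$\liminf_{d\to\infty}\frac{C(d,2)}{d^2}\ \ge\ \frac{r^2(r^2-1)}{(r^2+6r)^2}=\frac{r^2-1}{(r+6)^2}.$$
The right side tends to $1$ as $r\to\infty$ through powers of two. Together with the Moore bound, this proves Theorem 2. ∎
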